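# On the Existence of Supersingular Surfaces with Given Chern Numbers

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to construct supersingular surfaces with prescribed numerical invariants in every odd characteristic. Let $\mathbb F$ be an algebraically closed field of characteristic $p>2$. A smooth projective surface $X$ over $\mathbb F$ is *supersingular* if its Picard number equals its second Betti number. All slopes of Frobenius on $H^2$ are then equal to $1$. One expects each new divisor class to impose $p_g$ conditions on the moduli. This makes the number of conditions quadratic in $\chi=\chi(\mathcal O_X)$, whereas the expected number of moduli is at most linear.

The same difficulty arises for curves. Van der Geer and van der Vlugt [G-V] overcame it in characteristic $2$, where they found supersingular curves of every genus. For odd $p$ the question for curves is open (cf. [Pr]), and we do not settle it. We treat the corresponding question for surfaces, in which the genus is replaced by the pair $(\chi,K^2)$.

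**Theorem.** *Let $p$ be an odd prime and let $\varepsilon>0$. Every pair of integers $(\chi,K^2)$ with $\chi\ge\chi_0(p,\varepsilon)$ and*
$$4\chi\le K^2\le(12-\varepsilon)\chi$$
*is the pair of invariants of a minimal surface of general type over $\mathbb F$ which is supersingular, unirational and simply connected. For $p=5$ the same holds in the range $2\chi-6\le K^2\le(12-\varepsilon)\chi$.*

The constant $12$ is optimal, because a simply connected surface has $12\chi-K^2=2+b_2>0$. For $p=5$ the lower bound is Noether's line. In the range $K^2>9\chi$ there are no complex surfaces of general type at all. We also show that every large integer is the geometric genus of a supersingular surface, and that the number of moduli of our surfaces grows at least linearly in $\chi$. The region between Noether's line and $K^2=4\chi$ is left open for $p\neq5$.

Shioda [Sh] proved that unirational surfaces are supersingular and gave examples of general type. Further series are due to Liedtke [Li] and, on Noether's line, to Liedtke and Schütt [L-S]. Urzúa [U] proved that the slopes $c_1^2/c_2$ of simply connected surfaces in characteristic $p$ are dense in $[2,\infty)$. Our theorem gives all large lattice points with slope in any bounded part of $[1/2,\infty)$, and gives them by supersingular surfaces. For restrictions on families of supersingular surfaces when $p$ is large compared with the invariants, see [U-Y].

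We use the equations
$$y^2=h(t)\,(x^q-f(t)),\qquad q \text{ a power of } p.$$
Cuspidal fibrations of this kind occur in [Mi], [R 2] and [Gu]. The method of adjusting the invariants of a double cover by singularities of its branch curve is Persson's [Pe]. The feature we exploit is that *every* ramification point of $f$ produces a singularity of the branch curve, whatever the value of $f$ at that point. By composing power maps we concentrate nearly all the ramification in points of high index, and this drives $K^2/\chi$ towards $12$. An arithmetic choice of $q$ then removes all congruence conditions on $(\chi,K^2)$.

## §1 Double covers and cuspidal fibrations

We first recall the canonical resolution of a double cover. See [BHPV, III.7 and V.22]; the arguments only require $p\ne2$ (cf. [Gu]).

Let $W\to Y$ be a double cover of a smooth projective surface, branched along a reduced curve $B\in|2L|$. Blow up a singular point of $B$, of multiplicity $m$, and normalize the cover. The new branch curve is the strict transform of $B$, together with the exceptional curve if $m$ is odd. After finitely many steps, with multiplicities $m_i$, we reach a double cover $\rho:X^*\to Y^*$ with smooth branch curve $B^*$. With $k_i=\lfloor m_i/2\rfloor$ one has
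$$\chi(\mathcal O_{X^*})=2\chi(\mathcal O_Y)+\tfrac12L(K_Y+L)-\sum\binom{k_i}2,\qquad K_{X^*}^2=2(K_Y+L)^2-2\sum(k_i-1)^2 .$$

To a singular point $P$ of $B$ we attach the vector
$$\delta(P)=\Big(\sum\binom{k_i}2,\ \ 2\sum(k_i-1)^2-r\Big)\in\mathbb Z^2 .$$
Here the sums run over the blow-ups above $P$, and $r$ is the number of components of $B^*$ above $P$ with self-intersection $-2$. This vector depends only on the formal germ of $B$ at $P$.

**(1.1) Lemma.** *Let $X$ be the minimal resolution of $W$. The map $X^*\to X$ contracts exactly the curves lying over the exceptional components of $B^*$ with self-intersection $-2$. These are disjoint $(-1)$-curves. Hence*
$$(\chi(\mathcal O_X),K_X^2)=\big(2\chi(\mathcal O_Y)+\tfrac12L(K_Y+L),\ 2(K_Y+L)^2\big)-\sum_P\delta(P).$$

**Proof.** This is well known over $\mathbb C$, and we repeat the argument. The covering involution acts on $X$. Blowing up its isolated fixed points gives a surface $X'$ whose quotient $Y'$ is smooth and has a smooth branch curve. The morphism $Y'\to Y$ must blow up each singular point of $B$, so by induction it factors through $Y^*$. We obtain morphisms $X'\to X^*\to X$.

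Thus $X^*\to X$ contracts disjoint $(-1)$-curves which are pointwise fixed, and their images are exceptional components of $B^*$ with self-intersection $-2$. Conversely, such a component gives a $(-1)$-curve which is exceptional over $W$. It is contracted in $X$ by minimality. $\square$

A singular point is called *simple* if it is a double point, or a triple point whose strict transform after one blow-up has no triple point. For a simple point all $m_i$ are at most $3$. It gives a rational double point of $W$, and $\delta=0$.

From now on $Y=\mathbb P^1\times\mathbb P^1$, with coordinates $x$ and $t$. A *fibre* means a fibre of the projection to the $t$-line. We choose:

- a power $q=2g+1\ge5$ of $p$;
- a tamely ramified map $f=f_1/f_0:\mathbb P^1\to\mathbb P^1$ of degree $N$;
- a finite set $H\subset\mathbb P^1$, defined by a form $h$, such that $N+\#H=2l$ is even.

Let $B$ be the union of the curve $x^q=f(t)$, the section $x=\infty$ and the fibres over $H$. It is reduced of bidegree $(2g+2,2l)$. We denote by $X=X(q,f,H)$ the minimal resolution of the double cover branched along $B$. An affine equation is
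$$y^2=h(t)\,\big(f_0(t)x^q-f_1(t)\big).\tag{1}$$

**(1.2) Proposition.** *The surface $X$ is unirational, supersingular and simply connected.*

**Proof.** Adjoin $s=t^{1/q}$ to the function field. Then $f_0x^q-f_1=w^q$, where $w\in\mathbb F(s)[x]$ has degree one in $x$. The function $u=y/w^g$ satisfies $u^2=h(s^q)w$, so $\mathbb F(s,x,y)=\mathbb F(s,u)$. There is therefore a dominant, generically purely inseparable morphism from a smooth projective rational surface $Z$ to $X$.

In particular $X$ is unirational, and hence supersingular by [Sh]. A connected finite étale cover of $X$ stays connected when pulled back to $Z$, so it is trivial. $\square$

Suppose $f$ has ramification index $e$ at $t_0$. As $p\nmid e$, there is a formal parameter $\tau$ at $t_0$ with $f-f(t_0)=\tau^e$, or with $1/f=\tau^e$ if $t_0$ is a pole. Put $\xi=x-f(t_0)^{1/q}$ in the first case and $\xi=1/x$ in the second. At $\xi=\tau=0$ the curve $B$ has equation
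$$\xi^\alpha\tau^\beta(\tau^e-\xi^q)=0 .\tag{2}$$
Here $\alpha=1$ if $t_0$ is a pole, $\beta=1$ if $t_0\in H$, and these exponents are $0$ otherwise. We call $(e,\alpha,\beta)$ the *type* of $t_0$ and write $\delta(e,\alpha,\beta)$ for the vector of the germ (2).

The germ (2) is smooth or simple if $e=1$, and also if $e=2$ and $\beta=0$. The only other singularities of $B$ are the nodes where a fibre over $H$ crosses $x=\infty$. Put
$$\mathbf b=(g,\,4g-4).$$
Lemma (1.1) gives
$$(\chi,K^2)=(1-g)(1,8)+l\,\mathbf b-\sum_{t_0}\delta(e,\alpha,\beta).\tag{3}$$

**(1.3) Proposition.** *i) If $\chi\ge2$ and $K^2>4(g-1)^2$, then $X$ is of general type and each $(-1)$-curve of $X$ lies in a fibre.*

*ii) The fibre over a point of type $(e,\alpha,\beta)$ contains no $(-1)$-curve if the germ (2) is smooth or simple, or if $q\ge8e$.*

**Proof.** i) We have $p_g>0$ and $K^2>0$, so $X$ is of general type. A fibre $\Phi$ of $X$ satisfies $\Phi^2=0$ and $K\Phi=2g-2$. Suppose a $(-1)$-curve has positive intersection with $\Phi$. Then the image $\Phi_0$ of $\Phi$ on the minimal model $X_0$ satisfies $\Phi_0^2\ge1$ and $0\le K_{X_0}\Phi_0\le2g-2$. The Hodge index theorem yields $K^2\le K_{X_0}^2\le4(g-1)^2$, a contradiction.

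ii) Since the resolution is minimal, a $(-1)$-curve $E$ in the fibre must dominate the corresponding fibre $C$ of $Y$. If (2) is smooth or simple, then near this fibre $K_X$ is the pull-back of $K_Y+L$. The latter has degree $g-1>0$ on $C$, so $E$ cannot exist.

Otherwise $e\ge2$ and $q\geq 8e$. Each blow-up replaces the exponent $n$ in $\tau^e-\xi^n$ by $n-e$, and the new point lies on the strict transform of $C=\{\tau=0\}$ as long as $n>e$. So $C$ is blown up at least eight times, and its strict transform $C^*\subset Y^*$ has $C^{*2}\le-8$. A component $E^*$ of $\rho^{-1}(C^*)$ then has $E^{*2}\le\frac12C^{*2}\le-4$.

At most two singular points of $B$ lie on $C$. Hence $C^*$ meets at most two exceptional curves, each once and transversally. By Lemma (1.1) a curve $R$ contracted in $X$ satisfies $2R=\rho^*D$ for an exceptional curve $D$, and so $E^*R\le C^*D$. The image of $E^*$ in $X$ therefore has self-intersection at most $-2$. $\square$

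## §2 The local invariants

Our aim in this section is to show that the vectors occurring in (3) generate $\mathbb Z^2$ when $q$ is well chosen.

**(2.1) Lemma.**

*i) For $n>2k$ we have*
$$\delta(\tau^{2k}-\xi^n)=\Big(\binom k2,\,2(k-1)^2\Big)+\delta(\tau^{2k}-\xi^{n-2k}).$$

*ii) For $e=2k+1\ge3$ and $n>2e$ we have*
$$\delta(\tau^e-\xi^n)=\big(k^2,(2k-1)^2\big)+\delta(\tau^e-\xi^{n-2e}).$$

*iii) For odd $n$ we have $\delta\big(\tau(\tau^2-\xi^n)\big)=\lfloor n/4\rfloor\,(1,1)$.*

*In i) and ii) the exponent of $\tau$ is assumed prime to $p$.*

**Proof.** i) Blow up once. The multiplicity is even, so the exceptional curve does not enter the branch curve.

ii) After one blow-up the branch curve is $\xi(\tau^e-\xi^{n-e})=0$, of multiplicity $2k+2$. A second blow-up separates the exceptional curve $\xi=0$ from the rest of the branch curve and gives it self-intersection $-2$. The remaining germ is $\tau^e-\xi^{n-2e}$. The two steps contribute
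$$\binom k2+\binom{k+1}2=k^2\qquad\text{and}\qquad 2(k-1)^2+2k^2-1=(2k-1)^2 .$$

iii) For $n\le3$ the germ is simple. For $n\ge5$ the same two blow-ups, now with multiplicities $3$ and $4$, contribute $(1,1)$ and replace $n$ by $n-4$. $\square$

We draw five formulas from the lemma. The germ of type $(2,1,1)$ has multiplicity $4$, and one blow-up turns it into $\tau(\tau^2-\xi^{q-2})$. Hence
$$\delta(2,0,1)=\lfloor q/4\rfloor(1,1),\qquad \delta(2,1,1)=(1,2)+\lfloor(q-2)/4\rfloor(1,1).\tag{4}$$

The germ $\tau^3-\xi^n$ is smooth or simple for $n\le5$. So for $p\ne3$
$$\delta(3,0,0)=\lfloor q/6\rfloor(1,1).\tag{5}$$

Blowing up $\tau^5-\xi^7$ contributes $(1,2)$ and produces $\xi(\xi^2-\tau^5)$, which contributes $(1,1)$. The first exceptional curve $\xi=0$ is blown up at least twice more, so it is not counted in $r$. Thus for $q\equiv7\pmod{10}$
$$\delta(5,0,0)=(2,3)+\frac{q-7}{10}\,(4,9).\tag{6}$$

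Finally, let $c\ge3$ be an odd divisor of $q+1$ and write $q=2cv-1$. After $v-1$ blow-ups of multiplicity $2c$ the germ $\tau^{2c}-\xi^q$ becomes $\tau^{2c}-\xi^{2c-1}$. One more blow-up, of multiplicity $2c-1$, leaves a double point. Since $cv=g+1$, the first coordinate of $\delta(2c,0,0)$ equals
$$(v-1)\binom c2+\binom{c-1}2=(g-1)\,\frac{c-1}2 .\tag{7}$$

**(2.2) Proposition.** *There is a finite set $T$ of types, depending only on $p$ and with all indices $e$ prime to $p$, which has the following property. For infinitely many powers $q$ of $p$, the vector $\mathbf b$ and the vectors $\delta(\theta)$ with $\theta\in T$ generate $\mathbb Z^2$.*

**Proof.** We always put $(2,0,1)$ and $(2,1,1)$ in $T$. Let $\Lambda$ denote the group generated.

*Suppose $p\equiv1\pmod4$.* The difference of the two vectors in (4) is $(0,1)$. It is therefore enough to show that the first coordinates of $\Lambda$ generate $\mathbb Z$.

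By Dirichlet's theorem we can choose a prime $c_1=2h_1+1\equiv3\pmod4$ which is a non-residue modulo $p$. Then $p\nmid h_1$, so we can also choose a prime $c_2=2h_2+1\equiv-1\pmod{4h_1}$ which is a non-residue modulo $p$. The integers $h_1$ and $h_2$ are odd and coprime. By quadratic reciprocity $p^{h_i}\equiv-1\pmod{c_i}$.

Take $q=p^k$ with $k$ any odd multiple of $h_1h_2$, so that both $c_i$ divide $q+1$. Add the two types $(2c_i,0,0)$ to $T$. By (7) the first coordinates of $\Lambda$ include $g$, $(g-1)h_1$ and $(g-1)h_2$. These generate $\mathbb Z$.

*Suppose $p\equiv3\pmod4$.* Take $q=p^k$ with $k\equiv3\pmod4$. Now the difference of the vectors in (4) is $(1,2)$. We identify $\mathbb Z^2/\mathbb Z(1,2)$ with $\mathbb Z$ by $(a,a')\mapsto a'-2a$. The images of $\mathbf b$ and $\delta(2,0,1)$ are $q-5$ and $-(q-3)/4$, so the image of $\Lambda$ contains $2$. It remains to find a type whose vector has odd second coordinate.

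- If $p\equiv7\pmod8$, the type $(2,0,1)$ will do, by (4).
- If $p\equiv3\pmod8$ and $p>3$, then $q\equiv11$ or $19\pmod{24}$. We add $(3,0,0)$ to $T$ and use (5).
- If $p=3$, then $q\equiv7\pmod{20}$. We add $(5,0,0)$ to $T$ and use (6). $\square$

## §3 The construction

We shall take $f=F\circ\varphi$. The map $F$ is fixed and makes the slope large. The map $\varphi$ varies and supplies the types in $T$.

**(3.1) Lemma.** *Let $e\ge2$ be prime to $p$ and let $d>1$ be a power of $e$. There is a map $F:\mathbb P^1\to\mathbb P^1$ of degree $d$, unramified over $\infty$, all of whose ramification points have index $e$. Their number is $(2d-2)/(e-1)$.*

**Proof.** Start with $t^e$. Given a map $F$ whose ramification points all have index $e$, choose $\gamma\in\mathrm{PGL}_2(\mathbb F)$ such that $F$ is unramified at $\gamma(0)$ and $\gamma(\infty)$. Then $F(\gamma(t^e))$ has the same property. When the degree $d$ is reached, change the coordinate on the target so that $\infty$ is not a branch point. The count follows from the Hurwitz formula. $\square$

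**(3.2) Lemma.** *Let $t_1,\dots,t_s\in\mathbb P^1$ be distinct points, let $z_1,\dots,z_s\in\mathbb P^1$, let $e_1,\dots,e_s$ be positive integers, and let $\Omega\subset\mathbb P^1$ be finite. For every $n\ge2+\sum(e_i+1)$ there is a map $\varphi:\mathbb P^1\to\mathbb P^1$ of degree $n$ such that*

*i) $\varphi(t_i)=z_i$, with ramification index $e_i$;*

*ii) every other ramification point has index $2$ and its image lies outside $\Omega$.*

**Proof.** We may assume that all $t_i$ and $z_i$ are finite. Consider the affine space of pairs $(A_1,A_0)$ of sections of $\mathcal O(n)$ with
$$A_1\equiv z_i+(t-t_i)^{e_i},\qquad A_0\equiv1\pmod{(t-t_i)^{e_i+1}}\qquad(1\le i\le s).$$
At any other point of $\mathbb P^1$ the $2$-jets of $A_0$ and $A_1$ can be prescribed freely. At such a point each of the following conditions therefore has codimension at least $2$:

- $A_0$ and $A_1$ both vanish;
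- $A_1/A_0$ has ramification index at least $3$;
- $A_1/A_0$ is ramified and takes a value in $\Omega$.

The point moves on a curve, so a general pair satisfies none of these conditions anywhere. We take $\varphi=A_1/A_0$. $\square$

**(3.3) Theorem.** *Let $p$ be odd and $0<\varepsilon<1$. There exist $\eta>0$ and $\chi_0$ such that every pair of integers with*
$$\chi\ge\chi_0,\qquad(4-\eta)\chi\le K^2\le(12-\varepsilon)\chi\tag{8}$$
*is the pair of invariants of a minimal surface of general type of the form $X(q,f,H)$.*

**Proof.** Let $e$ be a power of $2$ with $16/e<\varepsilon$. For a power $d>1$ of $e$ consider the integral vector
$$\mathbf v=\frac d2\,\mathbf b-\frac{2d-2}{e-1}\,\delta(e,0,0).$$
By Lemma (2.1) i),
$$\delta(e,0,0)=q\Big(\frac{e-2}8,\ \frac{(e-2)^2}{2e}\Big)+O(1),$$
where the error is bounded in terms of $e$. It follows that
$$\lim_{d\to\infty}\ \lim_{q\to\infty}\ \frac{\mathbf v}{qd}=\Big(\frac14,\,1\Big)-\Big(\frac{e-2}{4(e-1)},\,\frac{(e-2)^2}{e(e-1)}\Big)=\frac1{4(e-1)}\Big(1,\ 12-\frac{16}e\Big).$$

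We can therefore fix $d$, and then a power $q$ as in Proposition (2.2), such that $\mathbf v$ has positive first coordinate and slope greater than $12-\varepsilon$. We also require $q\ge8e$, and $q\ge8e'$ for each index $e'$ occurring in $T$. The slope of $\mathbf b$ is $4-4/g$, and we put $\eta=2/g$. The two rays bounding the sector (8) then lie in the interior of the cone spanned by $\mathbf b$ and $\mathbf v$.

The group $\mathbb Z^2/(\mathbb Z\mathbf b+\mathbb Z\mathbf v)$ is finite, and by Proposition (2.2) it is generated by the $\delta(\theta)$ with $\theta\in T$. So each of its elements is a sum of such vectors, repetitions being allowed. We fix one such expression for each element. For any pair $(\chi,K^2)$ we can then write
$$(\chi,K^2)=(1-g)(1,8)+n\mathbf v+m\mathbf b-\sum_{i=1}^s\delta(\theta_i),\tag{9}$$
with $n,m\in\mathbb Z$, with $\theta_i=(e_i,\alpha_i,\beta_i)\in T$, and with $s$ bounded. If the pair satisfies (8) and $\chi_0$ is large, then
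$$n\ge c_0\chi,\qquad m\ge c_0\chi\tag{10}$$
for a constant $c_0>0$ depending only on $p$ and $\varepsilon$.

Let $F$ be as in Lemma (3.1), and let $\Omega$ be its set of ramification points. Choose distinct points $t_1,\dots,t_s$. Choose points $z_i\notin\Omega$ such that $z_i$ is a pole of $F$ exactly when $\alpha_i=1$. Since $n$ is large, Lemma (3.2) provides a map $\varphi$ of degree $n$ for these data.

The composite $f=F\circ\varphi$ is tame of degree $nd$. Its ramification points are:

- the points $t_i$, of index $e_i$, where $t_i$ is a pole exactly when $\alpha_i=1$;
- the $n(2d-2)/(e-1)$ points of $\varphi^{-1}(\Omega)$, of index $e$, none of which is a pole;
- further points of index $2$.

Let $H$ consist of the $t_i$ with $\beta_i=1$, together with enough unramified points of $f$ to make $\#H=2m$. This is possible because $m$ is large. Then $l=nd/2+m$, and the further points of index $2$ and the unramified points give only simple singularities. So the right-hand side of (3) for $X(q,f,H)$ is the right-hand side of (9).

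By Proposition (1.3) this surface is minimal and of general type once $\chi_0$ is large. $\square$

**Example.** Take $p=7$ and $q=49$, so that $g=24$. Let $f$ be a map of degree $81$ as in Lemma (3.1) with $e=3$; it has $80$ ramification points. Let $H$ consist of one general point, so that $l=41$. By (3) and (5),
$$(\chi,K^2)=(-23,-184)+41\,(24,92)-80\,(8,8)=(321,\,2948).$$
Proposition (1.3) applies. We obtain a minimal supersingular surface with $K^2>9\chi$ and Picard number $b_2=902$.

In characteristic $5$ the choice $q=5$ reaches Noether's line.

**(3.4) Proposition.** *Let $p=5$. Every pair of integers with $\chi\ge6$ and $2\chi-6\le K^2\le4\chi-7$ is the pair of invariants of a minimal surface of general type of the form $X(5,f,H)$.*

**Proof.** By Lemma (3.2) there is a map $f$ of degree $\chi+1$ with one double pole whose other ramification points have index $2$ and are not poles. There are $2\chi-1$ of these other points.

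Put $j=K^2-2\chi+6$, so that $0\le j\le2\chi-1$. Choose $\kappa\in\{0,1\}$ such that $2l=\chi+1+j+\kappa$ is even. Let $H$ consist of $j$ of the ramification points that are not poles, together with the double pole if $\kappa=1$. By (3) and (4) the invariants are
$$(2l-1,\,4l-8)-j\,(1,1)-\kappa\,(1,2)=(\chi,K^2).$$

By Proposition (1.3) we need only look for $(-1)$-curves dominating a fibre $C$ over a point of $H$. Such a fibre lies in $B$ and is blown up at least three times. For type $(2,0,1)$ it is blown up at least twice above the germ (2) and once on $x=\infty$. For type $(2,1,1)$ it passes through the three successive singular germs
$$\xi\tau(\tau^2-\xi^5),\qquad\tau(\tau^2-\xi^3),\qquad\xi\tau(\tau^2-\xi).$$
The curve over $C$ in $X^*$ therefore has self-intersection less than $-1$. As $B^*$ is smooth, this curve is disjoint from the curves contracted in $X$. So its image is not a $(-1)$-curve. $\square$

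Theorem (3.3) and Propositions (1.2) and (3.4) together prove the Theorem of the Introduction. For $p=5$ the two ranges overlap as soon as $\eta\chi\ge7$.

**(3.5) Corollary.** *For every odd $p$, every sufficiently large integer is the geometric genus of a simply connected supersingular minimal surface of general type over $\mathbb F$ with $H^1(\mathcal O)=0$.*

**Proof.** Fix $\varepsilon$, and with it $q$ and $g$. Take a surface $X=X(q,f,H)$ from Theorem (3.3), with fibration $\pi:X\to\mathbb P^1$. The curve over $x=\infty$ is a section of $\pi$. Hence $\pi$ is cohomologically flat [R 1, Théorème 7.2.1], and $\mathcal E=R^1\pi_*\mathcal O_X$ is locally free. If $\rho_*\mathcal O_{X^*}=\mathcal O\oplus\mathcal O(-L^*)$, then $\mathcal O(-L^*)$ has direct image $0$ and first higher direct image $\mathcal E$ on $\mathbb P^1$.

Add $2k$ general points to $H$ and call the resulting surface $X_k$. It is minimal of general type by Proposition (1.3), and $\chi(\mathcal O_{X_k})=\chi(\mathcal O_X)+kg$. The new singularities of the branch curve are simple, so
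$$H^1(X_k,\mathcal O)=H^0(\mathbb P^1,\mathcal E(-k)).$$
This vanishes for large $k$, and then $p_g(X_k)=\chi(\mathcal O_X)-1+kg$. By Theorem (3.3) we can take $\chi(\mathcal O_X)$ in any residue class modulo $g$. $\square$

## §4 Number of moduli

The families of supersingular curves of genus $g$ in [G-V] have $O((\log g)^2)$ moduli. Our families of surfaces are much larger. We say that the surfaces parametrized by an irreducible variety *depend on at least $M$ moduli* if each isomorphism class is contained in a subvariety of codimension at least $M$.

**(4.1) Lemma.** *If $K^2>8(g-1)^2$, every isomorphism $X(q,f,H)\to X(q,f,H')$ is compatible with the two fibrations, up to an automorphism of $\mathbb P^1$.*

**Proof.** Identify the two surfaces by the isomorphism, and let $\Phi$ and $\Phi'$ be fibres of the two fibrations. The Hodge index theorem gives
$$2(\Phi\Phi')\,K^2=(\Phi+\Phi')^2K^2\le\big(K(\Phi+\Phi')\big)^2=16(g-1)^2 .$$
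Hence $\Phi\Phi'=0$. Both fibrations satisfy $\pi_*\mathcal O=\mathcal O$, so they coincide up to an automorphism of the base. $\square$

**(4.2) Proposition.** *There is a constant $c>0$, depending only on $p$ and $\varepsilon$, with the following property. For every pair $(\chi,K^2)$ as in (8) with $\chi$ large, there is a family of simply connected supersingular minimal surfaces with these invariants which depends on at least $c\chi$ moduli.*

**Proof.** In the proof of Theorem (3.3) keep $f$ fixed, and let the unramified points of $H$ vary. This gives an irreducible parameter space of dimension at least $2m-s$.

Let $\Sigma_H\subset\mathbb P^1$ be the set of points over which $X(q,f,H)$ has a non-reduced fibre. It is finite and contains $H$. If $X(q,f,H')\cong X(q,f,H)$, then by Lemma (4.1) we have $H'\subset\gamma(\Sigma_H)$ for some $\gamma\in\mathrm{PGL}_2(\mathbb F)$. Each isomorphism class thus lies in a subvariety of dimension at most $3$. The family depends on at least $2m-s-3$ moduli, and (10) completes the proof. $\square$
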